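\documentclass{amsart}
\usepackage{fullpage,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}

\title{Coloring graphs as complete invariants without surplus colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coloring graphs, reconfiguration, graph invariants, graph homomorphisms}

\begin{document}

\begin{abstract}
Asgarli, Krehbiel, and Levinson proved that the $k$-coloring graph $\C_k(G)$ determines both $G$ and $k$, among all graphs and all numbers of colors, whenever $k>\chi(G)$. For every $k\ge3$, we weaken the hypothesis to $k>\chi(G-S)$, where $S$ is any independent set that avoids certain patterns on cycles. In particular, every vertex-critical graph of chromatic number at least three with no triangle and no $5$-cycle is determined by its $\chi$-coloring graph. For three colors we find the optimal hypothesis: all graphs with a homomorphism to $H$ are determined by their $3$-coloring graphs if and only if $H$ has a $3$-coloring in which every cycle has at least two ascents and two descents. We also construct, for every $k\ge3$, nonisomorphic $k$-chromatic graphs without frozen vertices that have the same $k$-coloring graph. They show that our restriction on $5$-cycles cannot be removed.
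\end{abstract}

\maketitle

\section{Introduction}

The proper colorings of a graph $G$ with colors from $[k]=\{1,\dots,k\}$ are the vertices of its \emph{$k$-coloring graph} $\C_k(G)$. Two colorings are adjacent when they disagree at a single vertex. We say that the pair $(G,k)$ is \emph{determined} if, for every graph $G'$ and positive integer $k'$,
\[
\C_k(G)\cong\C_{k'}(G')\quad\Longrightarrow\quad G\cong G'\text{ and }k=k'.
\]

Answering a question from \cite{AKLR}, Hogan, Scott, Tamitegama, and Tan \cite{HSTT} recovered $G$ from $\C_k(G)$ for $k>5|V(G)|^2$. Berthe et al.\ \cite{BBH} and Asgarli, Krehbiel, and Levinson \cite{AKL} independently showed that $G$ can be recovered whenever there are \emph{surplus colors}, that is, $k>\chi(G)$. The main theorem of \cite{AKL} goes further by also excluding competitors with $k'=\chi(G')$: every pair with surplus colors is determined.

For $k=\chi(G)$, both papers give families of pairs that are not determined, and the only determined pair they exhibit is $(C_5,3)$, in \cite{AKL}. Our main theorem extends the surplus color theorem to large classes of graphs at the chromatic level. It allows the last color to be used, provided that its color class has the following property.

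\begin{definition}
An independent set $S\subseteq V(G)$ is \emph{thin} if there is no $r\ge1$ for which $G$ has a cycle $v_1v_2\cdots v_\ell$ of length $\ell\in\{3r,3r+2\}$ with $v_3,v_6,\dots,v_{3r}\in S$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge3$. If $k>\chi(G-S)$ for some thin set $S\subseteq V(G)$, then $(G,k)$ is determined.
\end{theorem}

Taking $S=\emptyset$ gives the main theorem of \cite{AKL} for $k\ge3$, and our proof does not rely on that theorem. Nothing can be added for $k=2$, since attaching a leaf to an endpoint of an edge does not change the $2$-coloring graph.

For the following special cases, recall that the \emph{Mycielskian} $M(K_{k-1})$ is the $k$-chromatic graph with vertices $a_1,\dots,a_{k-1},b_1,\dots,b_{k-1},z$, edges $a_ia_j$ and $a_ib_j$ for $i\ne j$, and edges $b_jz$ for all $j$. We write $G\to H$ if there is a homomorphism from $G$ to $H$.

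\begin{corollary}\label{cor:examples}
Let $k\ge3$. The pair $(G,k)$ is determined in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item We have $k>\chi(G-z)$ for some vertex $z$ that lies on no triangle and no $5$-cycle.
\item We have $G\to M(K_{k-1})$, and $G$ has no $5$-cycle.
\item The graph $G$ is planar and has girth at least $10$.
\end{enumerate}
\end{corollary}

Part (a) covers all vertex-critical $k$-chromatic graphs of odd girth at least $7$. There are infinitely many of these for each $k\ge 3$, because there are graphs of arbitrarily large girth and chromatic number \cite{Erd}.

The condition $k>\chi(G)$ says that $G\to K_{k-1}$, so it is natural to ask which other graphs can replace $K_{k-1}$. We answer this completely for $k=3$. Take the three colors to be the elements of $\Z_3$. As we traverse a cycle of a properly colored graph, each step is an \emph{ascent} or a \emph{descent}, according to whether the color changes by $+1$ or $-1$. A $3$-coloring is \emph{loose} if every cycle has at least two ascents and at least two descents.

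\begin{theorem}\label{thm:three}
For a $3$-colorable graph $H$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The graph $H$ has a loose $3$-coloring.
\item The pair $(G,3)$ is determined whenever $G\to H$.
\item If $G_0\to H$, $G_1\to H$, and $\C_3(G_0)\cong\C_3(G_1)$, then $G_0\cong G_1$.
\end{enumerate}
\end{theorem}

Thus, among all hypotheses on $G$ that pass to every graph with a homomorphism to $G$, having a loose $3$-coloring is the weakest that makes $(G,3)$ determined.

For general $k$, complete graphs show that triangles must be excluded from the definition of a thin set. Excluding only short cycles is not enough, since there are uniquely $k$-colorable graphs of arbitrarily large girth \cite{BS}, and all of these have $k!$ isolated vertices as their coloring graph. Our last theorem shows that $5$-cycles must be excluded too. A vertex is \emph{frozen} if it cannot be recolored in any $k$-coloring.

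\begin{theorem}\label{thm:sharp}
For every $k\ge3$ there are nonisomorphic connected $k$-chromatic graphs $G_0,G_1\to M(K_{k-1})$, without frozen vertices, such that $\C_k(G_0)\cong\C_k(G_1)$.
\end{theorem}

In these examples, the preimage of $z$ fails to be thin only because of $5$-cycles. Taking disjoint unions of copies of $G_0$ and $G_1$ gives arbitrarily large families of $k$-chromatic graphs without frozen vertices that share one coloring graph. Such families were constructed for $k\ge6$ in \cite[Theorem 1.4]{BBH}.

\begin{remark}
We do not classify all determined pairs. For example, $(C_5,3)$ is determined although $C_5$ has no loose $3$-coloring. For $k\ge4$ we do not have an exact criterion like Theorem~\ref{thm:three}, and we do not claim that thinness is the weakest possible hypothesis.
\end{remark}

We use several ideas from earlier work. Detecting edges of $G$ by missing squares goes back to \cite{HSTT}, and is also the basis of \cite{BBH,AKL}. From \cite{AKL} we take the strategy of locating $G$ inside $G'$ by cycling colors and then counting colorings. The rotors of Section~\ref{sec:positive} generalize the $6$-cycles of cubes in that paper. Ascents and descents were used to study $3$-recoloring in \cite{CHJ}. Height functions and the order on sink-to-source flips come from \cite{Pre,Pro}; see also \cite{DMR}. Our counterexamples are inspired by Lov\'asz's work on cancellation \cite{Lov} and by the parity construction of Cai, F\"urer, and Immerman \cite{CFI}, and we distinguish some of them by counting homomorphisms as in \cite{Rob}. Reconstruction from unlabeled colorings is studied in \cite{AKM,Hea}.

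\medskip
\textbf{Structure of the paper.} Section~\ref{sec:def} collects notation and local facts. Section~\ref{sec:negative} proves Theorem~\ref{thm:sharp} and the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:three}. Section~\ref{sec:positive} completes the proof of Theorem~\ref{thm:three} and then proves Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}.

\section{Definitions and Notation}\label{sec:def}

Base graphs are finite, simple, and have at least one vertex. All colorings are proper. Two vertices are \emph{twins} if they have the same neighborhood.

Let $\alpha$ be a $k$-coloring of $G$. A color is \emph{available} at $v$ if no neighbor of $v$ has it, and $A_\alpha(v)$ is the set of available colors. An available color other than $\alpha(v)$ is \emph{free} at $v$, and $v$ is \emph{unlocked} if it has a free color. A \emph{move} is an oriented edge of $\C_k(G)$. Its \emph{label} records the recolored vertex, its old color, and its new color. A \emph{recoloring sequence} is a walk in $\C_k(G)$. Two moves at $\alpha$ \emph{conflict} if they give the same color to two adjacent vertices. They \emph{commute} if they recolor different vertices and do not conflict.

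Suppose $F\colon\C_k(G)\to\C_{k'}(G')$ is an isomorphism. The \emph{shadow} of a move is the label of its image under $F$.

\begin{lemma}\label{lem:local}
Shadows have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Two distinct moves at the same coloring recolor the same vertex, conflict, or commute exactly when their images do. If they commute, then making one of them first does not change the shadow of the other.
\item Suppose a recoloring sequence never recolors $v$ and keeps the color $c$ free at $v$. Then the move giving $v$ the color $c$ has the same shadow at every coloring in the sequence.
\item Let $U,U^*\subseteq V(G)$ be disjoint, with no edges between them. Consider two recoloring sequences from the same coloring, one acting in $U$ and the other in $U^*$. They can be performed one after the other without changing any shadow, and their images recolor disjoint sets of vertices.
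\end{enumerate}
\end{lemma}

\begin{proof}
Let two distinct moves lead from $\alpha$ to $\alpha_1$ and $\alpha_2$. They recolor the same vertex exactly when $\alpha_1$ and $\alpha_2$ are adjacent. Otherwise, the only possible common neighbor of $\alpha_1,\alpha_2$ besides $\alpha$ is the result of making both moves, and this is proper exactly when they commute. These descriptions are invariant under $F$, and opposite sides of the resulting square have the same label in both graphs. This proves (a). For (b), apply (a) at each step. For (c), apply (a) to the grid of squares spanned by the two sequences.
\end{proof}

Given a coloring $\alpha$ with colors in $\Z_3$, we orient each edge from $u$ to $v$ when $\alpha(v)=\alpha(u)+1$, and denote this arc by $(u,v)$. Then $\alpha$ is loose exactly when
\begin{equation}\label{eq:loose}
\text{there is no directed cycle, and each arc $(u,v)$ is the only directed walk from $u$ to $v$.}
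\end{equation}
It follows that if $f\colon G\to H$ is a homomorphism and $\alpha$ is a loose coloring of $H$, then $\alpha\circ f$ is loose. A coloring that uses only two colors is loose. Finally, a move in $\C_3(G)$ preserves the number of descents on every cycle, because the neighbors of the recolored vertex all have the same color.

\section{Twisting a Graph May Preserve Its Coloring Graph}\label{sec:negative}

Let $H$ be a graph, and let $J$ be a graph on $V(H)\times\Omega$, with $\Omega$ finite, such that the projection to $H$ is a homomorphism. Form $H*J$ from the disjoint union of $H$ and $J$ by joining $u\in V(H)$ to $(v,x)\in V(J)$ whenever $uv\in E(H)$. Note that $H*J\to H$.

\begin{lemma}\label{lem:twist}
Let $J_0,J_1$ be two such graphs, on $V(H)\times\Omega_0$ and $V(H)\times\Omega_1$, with $|\Omega_0|=|\Omega_1|$. Suppose that for each $k$-coloring $\alpha$ of $H$ and each unlocked vertex $v$ there is a bijection $\theta_{\alpha,v}\colon\Omega_0\to\Omega_1$, such that:
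\begin{enumerate}[label=(\roman*)]
\item $\theta_{\alpha,v}=\theta_{\beta,v}$ whenever $\alpha,\beta$ are adjacent and $|A_\alpha(v)\cap A_\beta(v)|\ge2$;
\item if adjacent vertices $u,v$ have a common free color in $\alpha$, then for all $x,y\in\Omega_0$,
\[
(u,x)(v,y)\in E(J_0)\iff(u,\theta_{\alpha,u}x)(v,\theta_{\alpha,v}y)\in E(J_1).
\]
\end{enumerate}
Then $\C_k(H*J_0)\cong\C_k(H*J_1)$.
\end{lemma}

\begin{proof}
Choose $\theta_{\alpha,v}$ arbitrarily when $v$ is not unlocked. A coloring of $H*J_0$ is a pair $(\alpha,\delta)$ of colorings of $H$ and $J_0$ with $\delta(v,x)\in A_\alpha(v)$ for all $v,x$. Send it to $(\alpha,\tilde\delta)$, where $\tilde\delta(v,\theta_{\alpha,v}x)=\delta(v,x)$. For an edge $uv$ of $H$, the set $A_\alpha(u)\cap A_\alpha(v)$ consists of common free colors. Hence $\tilde\delta$ is proper by (ii), and the map is a bijection on colorings.

A move at a vertex of $J_0$ becomes a move at a vertex of $J_1$. Now consider a move from $(\alpha,\delta)$ to $(\beta,\delta)$. On $\{v\}\times\Omega_0$, the values of $\delta$ lie in $A_\alpha(v)\cap A_\beta(v)$. So either $\delta$ is constant there, or $\theta_{\alpha,v}=\theta_{\beta,v}$ by (i). In both cases $\tilde\delta$ is unchanged on the fiber over $v$. Thus the map preserves adjacency, and so does its inverse, by symmetry.
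\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $H=M(K_{k-1})$ and $\Omega_0=\Omega_1=[k]$. In $J_0$, join $(u,x)$ to $(v,x)$ for every $uv\in E(H)$ and $x\in[k]$. Define $J_1$ in the same way, except that over each edge $a_ib_j$ we join $(a_i,x)$ to $(b_j,t_i(x))$, where $t_i$ is the transposition of $i$ and $k$. Put $G_0=H*J_0$ and $G_1=H*J_1$.

Given a $k$-coloring $\alpha$ of $H$, let $\tau$ be the permutation of $[k]$ with $\tau(i)=\alpha(a_i)$ for $i<k$. Each $b_j$ has color $\tau(j)$ or $\tau(k)$. Let $I=\{j:\alpha(b_j)=\tau(k)\}$. There are three cases.
\begin{itemize}
\item If $I=\emptyset$, then $\alpha(z)=\tau(k)$. The unlocked vertices are $a_1,\dots,a_{k-1}$, each with only $\tau(k)$ free.
\item If $I=\{i\}$, then $\alpha(z)=\tau(i)$. The unlocked vertices are $a_i$ and the $b_j$ with $j\ne i$, each with only $\tau(k)$ free.
\item If $|I|\ge2$, then $z$ is unlocked and no $a_i$ is unlocked.
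\end{itemize}
In particular, a move at $a_i$ conflicts with every other move. In the first two cases, define a permutation $\sigma$ by $\sigma(j)=\alpha(b_j)$ for $j<k$ and $\sigma(k)=\alpha(z)$. Thus $\sigma=\tau$ if $I=\emptyset$, and $\sigma=\tau t_i$ if $I=\{i\}$. For unlocked $v$, set $\theta_{\alpha,v}=\sigma^{-1}$ if $v$ is one of the $a_i$, and $\theta_{\alpha,v}=\tau^{-1}$ otherwise.

In condition (i) of Lemma~\ref{lem:twist}, the move from $\alpha$ to $\beta$ either recolors $v$ or commutes with a move at $v$. If $v=a_i$, it therefore recolors $a_i$ and preserves $\sigma$. Otherwise it recolors no $a_i$ and preserves $\tau$. Condition (ii) is immediate for the edges $a_ia_j$ and $b_jz$. If $a_i$ and $b_j$ have a common free color, then $I=\{i\}$ and $\theta_{\alpha,b_j}=t_i\theta_{\alpha,a_i}$, which gives (ii) for $a_ib_j$. Hence $\C_k(G_0)\cong\C_k(G_1)$.

Both graphs are connected and $k$-chromatic, since they contain $H$ and map to $H$. Every vertex of $H$ is unlocked in some coloring, and pulling these colorings back shows that no vertex of $G_0$ or $G_1$ is frozen.

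In either graph, the vertices of $H$ have degree at least $(k+1)(k-1)$, while the other vertices have degree at most $4(k-2)$, which is smaller. An isomorphism $G_0\cong G_1$ would therefore give $J_0\cong J_1$. Now $J_0$ consists of $k$ disjoint copies of $H$. In $J_1$, lifting the cycle $z\,b_1a_2a_1b_2$ permutes the fiber over $z$ by the $3$-cycle $t_1t_2$, so $J_1$ has a component larger than $H$. Thus $G_0\not\cong G_1$.
\end{proof}

For three colors, a twist of this kind exists whenever no loose coloring does.

\begin{proof}[Proof of Theorem~\ref{thm:three}, \textup{(c)$\Rightarrow$(a)}]
Suppose $H$ has no loose $3$-coloring. Passing to a component, we may assume that $H$ is connected. Let $Y_1,\dots,Y_t$ be the components of $\C_3(H)$. For each $s\in[t]$, choose a cycle $Z_s$ of $H$ and a direction of traversal in which $Z_s$ has at most one descent under the colorings in $Y_s$.

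Assign weights $w_s(u,v)\in\Z_3$ to the steps of $Z_s$ as follows. If $Z_s$ has one descent, its length is $2$ modulo $3$, and we give every step weight $1$. If it has none, we give one step weight $1$ and the others weight $0$. In both cases the total weight is nonzero. Set $w_s(v,u)=-w_s(u,v)$.

For $\epsilon\in\{0,1\}^t$, let $J^\epsilon$ be the graph on $V(H)\times\Z_3^t$ in which $(u,x)$ and $(v,y)$ are adjacent when $uv\in E(H)$ and
\begin{equation}\label{eq:weights}
y_s-x_s=\epsilon_sw_s(u,v)\qquad\text{for every $s$ with $uv\in E(Z_s)$.}
\end{equation}
Let $J_0$ and $J_1$ be the disjoint unions of the $J^\epsilon$ with $\sum_s\epsilon_s$ even and odd, respectively. Their fibers consist of pairs $(\epsilon,x)$.

If $v$ is unlocked in $\alpha\in Y_s$, its neighbors have a single color $p_\alpha(v)$. Let $\theta_{\alpha,v}$ replace $\epsilon_s$ by $1-\epsilon_s$ and $x_s$ by $x_s+(1-2\epsilon_s)p_\alpha(v)$, leaving the other coordinates fixed. Condition (i) of Lemma~\ref{lem:twist} holds because $p_\alpha(v)$ is the only color outside $A_\alpha(v)$.

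Condition (ii) is clear for edges outside $Z_s$. Suppose that $Z_s$ steps from $u$ to $v$, and that $u,v$ have a common free color. Then $p_\alpha(u)=\alpha(v)$ and $p_\alpha(v)=\alpha(u)$, so the preceding and following steps both have the opposite type to this one. As there is at most one descent, this step is the descent. Hence $w_s(u,v)=1$ and $p_\alpha(v)-p_\alpha(u)=1$. The maps $\theta$ thus add $1-2\epsilon_s$ to both sides of the $s$th equation in \eqref{eq:weights}, which proves (ii). Therefore $\C_3(H*J_0)\cong\C_3(H*J_1)$.

To distinguish the two graphs, we count homomorphisms from $H$. A homomorphism $H\to H*J$ is specified by its projection $f\colon H\to H$, the set $U$ of vertices sent into $J$, and a lift of $f$ to $J$ on each component $B$ of $H[U]$. For fixed $f$ and $B$, the number of lifts to $J^\epsilon$ is a product $\prod_sN_s(\epsilon_s)$. Here $N_s(1)$ counts the solutions of a linear system over $\Z_3$ given by \eqref{eq:weights}, and $N_s(0)$ counts the solutions of the associated homogeneous system. The number of lifts to $J_0$ minus the number of lifts to $J_1$ is therefore
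\[
\prod_{s=1}^t\bigl(N_s(0)-N_s(1)\bigr)\ge0.
\]
When $f$ is the identity and $B=H$, every $N_s(1)$ vanishes because $Z_s$ has nonzero total weight, and the inequality is strict. So $H$ has more homomorphisms to $H*J_0$ than to $H*J_1$, and (c) fails.
\end{proof}

\section{A Coloring Graph With a Thin Color Class Has a Unique Base Graph}\label{sec:positive}

We first show that it suffices to find each component of $G$ inside $G'$ with a full palette of $k$ colors. We then find the subgraphs of $G$ spanned by three color classes, and finally fit these subgraphs together. The following notation is in force throughout.

\begin{hypothesis}
We have $k\ge3$, an isomorphism $F\colon\C_k(G)\to\C_{k'}(G')$, and a $k$-coloring $\alpha$ of $G$. We write $\alpha'=F(\alpha)$. For $P\subseteq[k']$, let $G'_P$ be the subgraph of $G'$ induced by the vertices whose color in $\alpha'$ lies in $P$.
\end{hypothesis}

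\subsection{Anchored components force an isomorphism}

\begin{definition}
A component $H$ of $G$ is \emph{anchored} if there are a set $P\subseteq[k']$ of size $k$ and a component $H'\cong H$ of $G'_P$ with the following property. For every $x\in V(H')$ and $c\in P$, some recoloring sequence from $\alpha$ acting in $H$ has an image that acts in $H'$ and ends with $x$ colored $c$.
\end{definition}

\begin{lemma}\label{lem:count}
If every component of $G$ is anchored, then $G\cong G'$ and $k=k'$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_d$ be the components of $G$, with corresponding subgraphs $H'_s$ and palettes $P_s$. Each vertex of $H'_s$ is recolored by the image of a sequence acting in $H_s$, so the $H'_s$ are disjoint by Lemma~\ref{lem:local}(c). Suppose $s\ne t$ and $c\in P_s\cap P_t$. By the same lemma, any vertex of $H'_s$ and any vertex of $H'_t$ can be given the color $c$ simultaneously. So there are no edges between $H'_s$ and $H'_t$ in this case. Let $L$ be the set of vertices of $G'$ outside all the $H'_s$. A vertex of $L$ with a neighbor in $H'_s$ has a color outside $P_s$ in $\alpha'$.

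Consequently, we may color each $H'_s$ properly from $P_s$ in any way, keep $\alpha'$ on $L$, and obtain a coloring of $G'$. This produces $|V(\C_k(G))|=|V(\C_{k'}(G'))|$ distinct colorings, so it produces all of them. By permuting colors, every vertex of $G'$ takes each of the $k'\ge k$ colors in some coloring. Hence $L=\emptyset$ and $P_s=[k']$ for all $s$. Thus $k=k'$, and $G'$ is the disjoint union of the $H'_s$.
\end{proof}

\subsection{Rotating three colors identifies a subgraph of the base graph}

\begin{definition}\label{def:rotor}
Let $Q\subseteq[k]$ have size three. A component $K$ of $G[\alpha^{-1}(Q)]$ is a \emph{rotor} if:
\begin{enumerate}[label=(R\arabic*)]
\item $\alpha$ is loose on $K$;
\item either $K$ is not bipartite, or $\alpha$ uses at most two colors on $K$;
\item vertices that are twins in $K$ have the same color.
\end{enumerate}
A \emph{rotation} of $K$ is a recoloring sequence from $\alpha$ that acts in $K$ and uses only colors from $Q$.
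\end{definition}

Condition (R1) does not depend on how $Q$ is identified with $\Z_3$. Since the orientation of $K$ is acyclic, we can add $1$ to the color of each vertex in turn, treating the out-neighbors of a vertex before the vertex itself. So both $3$-cycles on $Q$ can be applied to the coloring of $K$ by rotations.

\begin{lemma}\label{lem:rotor}
Let $K$ be a rotor. There are an injection $\psi_K\colon Q\to[k']$, a component $K'$ of $G'_{\psi_K(Q)}$, and maps $\phi_K^{ab}=\phi_K^{ba}\colon V(K)\to V(K')$ for distinct $a,b\in Q$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If a move in a rotation recolors $v$ from $a$ to $b$, then its image recolors $\phi_K^{ab}(v)$ from $\psi_K(a)$ to $\psi_K(b)$.
\item If a map $\phi$ agrees on each color class of $K$ with one of the three maps $\phi_K^{ab}$, then $\phi$ is an isomorphism $K\to K'$, and $\alpha'\circ\phi=\psi_K\circ\alpha$ on $K$.
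\item Every vertex of $K'$ takes every color in $\psi_K(Q)$ during the image of some rotation.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is a single vertex, its three colorings form a triangle. The image of this triangle recolors a single vertex of $G'$ with three colors, and the lemma follows. So let $n=|V(K)|\ge2$. Identify $Q$ with $\Z_3$ and orient $K$ as in Section~\ref{sec:def}.

\medskip
\emph{Step 1: the order of events.}
A \emph{state} is a function $h\colon V(K)\to\Z$ with $h(v)-h(u)\in\{0,1\}$ for every arc $(u,v)$. It represents the coloring of $G$ that equals $\alpha+h$ on $K$ and $\alpha$ elsewhere. Rotations correspond to sequences of states that start at $h=0$ and change one value by $\pm1$ at each step.

The \emph{event} $(v,t)\in V(K)\times\Z$ raises $h(v)$ from $t$ to $t+1$. We say that it \emph{leaves} the color $\alpha(v)+t$. Order the events by the transitive closure of the \emph{basic relations}
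\[
(v,t)<(u,t)\quad\text{and}\quad(u,t)<(v,t+1)\qquad\text{for arcs }(u,v)\text{ and }t\in\Z.
\]
This is a partial order because the orientation is acyclic. We identify a state $h$ with $\{(v,t):t<h(v)\}$. As $K$ is connected, the states are exactly the nonempty proper down-sets. In particular, $D(e)=\{f:f<e\}$ is a state for every event $e$. Let $T$ be the order automorphism $T(v,t)=(v,t+1)$, and write $e\lessdot f$ when $f$ covers $e$.

A chain of $m$ basic relations from $(v,t)$ to $(v,t+1)$ raises the second coordinate exactly once, along some arc $(u,w)$. Its other steps give a directed walk of length $m-1$ from $u$ through $v$ to $w$. By \eqref{eq:loose}, $m=2$. Moreover, $e<f$ is basic exactly when $f<Te$ is basic. It follows that the covers are exactly the basic relations, and that
\begin{equation}\label{eq:covers}
e\lessdot f\iff e<f<Te\iff f\lessdot Te.
\end{equation}
Thus an event at $v$ has one upper cover and one lower cover at each neighbor of $v$, and no others.

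Any state at which $e$ can be performed is reached from $D(e)$ by adding events one at a time, with $e$ remaining possible throughout. By Lemma~\ref{lem:local}(b), the event $e$ has a well-defined shadow. We denote its vertex by $x(e)$, and its old and new colors by $\operatorname{old}(e)$ and $\operatorname{new}(e)$. The states $h$ and $h+3$ represent the same coloring, so $e$ and $T^3e$ have the same shadow.

If $e\lessdot f$, then $f$ moves to the color that $e$ leaves. So at the state $D(f)$, undoing $e$ conflicts with performing $f$. Lemma~\ref{lem:local}(a) gives
\begin{equation}\label{eq:conflict}
x(e)x(f)\in E(G'),\qquad \operatorname{old}(e)=\operatorname{new}(f),\qquad\operatorname{new}(e)\ne\operatorname{old}(f).
\end{equation}
The last statement holds because these are the current colors of two adjacent vertices.

\medskip
\emph{Step 2: the shadows use three colors.}
We claim that there is an injection $\psi\colon\Z_3\to[k']$ such that every event leaving $c$ has old color $\psi(c)$ and new color $\psi(c+1)$.

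Let $o(v,c)$ be the old color in the shadow of the events at $v$ that leave $c$. Let $\nu(v,c)$ be the new color in the shadow of the events at $v$ that leave $c-1$. By \eqref{eq:conflict}, $o(v,c)=\nu(u,c)$ for every ordered pair of adjacent vertices $u,v$. If $K$ is not bipartite, all these colors coincide for fixed $c$, and we call their common value $\psi(c)$. The map $\psi$ is injective because old and new colors differ.

If $K$ is bipartite, we may assume by (R2) that its two sides have colors $1$ and $0$. Give $(v,t)$ \emph{level} $2t$ if $\alpha(v)=1$, and level $2t+1$ if $\alpha(v)=0$. The events of level $i$ leave the color $1-i$. Covers join consecutive levels, and those between two given consecutive levels form a copy of $K$. By \eqref{eq:conflict} and connectivity, there are colors $c_i$, periodic modulo $6$, such that every event of level $i$ has old color $c_{i+1}$ and new color $c_i$. Also $c_i\ne c_{i+1}$, and $c_i\ne c_{i+2}$ by \eqref{eq:conflict}.

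Perform the levels in order. Events of one level commute, so their shadows recolor distinct vertices. Suppose a vertex of $G'$ is recolored at level $i$, and next at level $i+g$. Then $1\le g\le6$ and $c_i=c_{i+g+1}$, which forces $g\in\{2,5\}$. The successive gaps $g$ between levels $i$ and $i+6$ sum to $6$, so they all equal $2$. Hence $c_{i+3}=c_i$ for all $i$, and $\psi(2-i)=c_i$ proves the claim.

\medskip
\emph{Step 3: the subgraph $K'$.}
Let $W$ be the set of all vertices $x(e)$, and put $K'=G'[W]$. In passing from $h=0$ to $h=3$, we perform $3n$ events and return to $\alpha$. Each vertex of $W$ is recolored, always from some $\psi(c)$ to $\psi(c+1)$, so it is recolored a positive multiple of three times. This proves (c) and gives $|W|\le n$. Vertices outside $W$ keep their colors, so those with a neighbor in $W$ have colors outside $\psi(Q)$. Since the events are connected by covers, \eqref{eq:conflict} shows that $K'$ is connected. Hence $K'$ is a component of $G'_{\psi(Q)}$.

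Incomparable events $e,f$ can both be performed at $D(e)\cup D(f)$, and they commute. So $x(e)\ne x(f)$. These vertices are also nonadjacent: two adjacent vertices of $K'$ have colors $\psi(c)$ and $\psi(c+1)$ for some $c$, and the first cannot then advance. Thus the events belonging to one vertex of $W$ form a chain, which is infinite in both directions. Let $T'e$ be the successor of $e$ in this chain. The chains of two adjacent vertices merge into a single chain. They alternate in it, because a vertex cannot take all three colors while a neighbor in $K'$ keeps its color. In particular, by \eqref{eq:conflict},
\begin{equation}\label{eq:alternate}
e\lessdot f\quad\Longrightarrow\quad (T')^{-1}e<(T')^{-1}f<e<f<T'e<T'f.
\end{equation}
So $T'$ is an order automorphism.

We now compare $T'$ with $T$. The set $D(T'e)=T'(D(e))$ consists of $D(e)$ and one further event for each vertex of $W$. Likewise, $D(Te)$ consists of $D(e)$ and $n$ further events. Every lower cover $f$ of $Te$ satisfies $e\lessdot f$ by \eqref{eq:covers}, and hence $f<T'e$ by \eqref{eq:alternate}. Therefore $D(Te)\subseteq D(T'e)$. Since $|W|\le n$, we conclude that
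\begin{equation}\label{eq:equal}
|W|=n\qquad\text{and}\qquad D(T'e)=D(Te)\quad\text{for every event }e.
\end{equation}

\medskip
\emph{Step 4: the isomorphisms.}
For $c\in\Z_3$, let $\phi_c(v)=x(e)$, where $e$ is an event at $v$ leaving $c$. Since $|W|=n$, every vertex of $W$ is recolored exactly three times between $h=0$ and $h=3$. So each $\phi_c\colon V(K)\to W$ is a bijection. Setting $\psi_K=\psi$ and $\phi_K^{c,c+1}=\phi_c$ gives (a).

By \eqref{eq:equal}, the events $T'e$ and $Te$ have the same lower covers. Hence $T'e$ and $e$ occur at vertices in the same twin class of $K$. For each twin class $X$, the set $W_X=\phi_c(X)$ is therefore independent of $c$.

If $uv\in E(K)$, then $\phi_c(v)$ and $\phi_{c-1}(u)$ are adjacent by \eqref{eq:conflict}. So $W_X$ is completely joined to $W_Y$ whenever $X$ is joined to $Y$. Conversely, suppose $x(e)$ is adjacent to $y\in W$. By alternation, $y=x(f)$ for some $f$ with $e<f<T'e$. Then $e\lessdot f$ by \eqref{eq:equal} and \eqref{eq:covers}, so $e$ and $f$ occur at adjacent vertices. Thus every map sending each twin class $X$ bijectively onto $W_X$ is an isomorphism $K\to K'$. By (R3), this applies to the maps in (b).

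Finally, let $c$ be the color of $X$ in $\alpha$. In passing from $h=0$ to $h=1$, each vertex of $W_X=\phi_c(X)$ is recolored exactly once, from $\psi(c)$. So $\alpha'$ equals $\psi(c)$ on $W_X$, which completes the proof of (b).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:three}]
The implication (b)$\Rightarrow$(c) is immediate, so it remains to prove (a)$\Rightarrow$(b). If $H$ has a loose coloring and $G\to H$, then $G$ has a loose coloring. Compose it with the endomorphism of $G$ that sends each vertex to a fixed representative of its twin class. Then recolor each bipartite component with at most two colors. For the resulting coloring $\alpha$, every component of $G$ is a rotor with $Q=[3]$. Every component is anchored by Lemma~\ref{lem:rotor}, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{A thin color class makes different rotors compatible}

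We turn to Theorem~\ref{thm:main}. Subsets of thin sets are thin, and we choose $S$ and $\alpha$ as follows.

\begin{hypothesis}
The set $S$ is minimal among the thin sets with $\chi(G-S)<k$. The coloring $\alpha$ gives $S$ the color $k$, and on $G-S$ it is a $(k-1)$-coloring with the smallest possible sum of colors. We put $V_i=\alpha^{-1}(i)$ and $G_{ij}=G[V_i\cup V_j\cup S]$ for distinct $i,j<k$.
\end{hypothesis}

By these choices, every vertex has a neighbor of each color smaller than its own.

\begin{lemma}\label{lem:are-rotors}
Every component $K$ of $G_{ij}$ is a rotor for $Q=\{i,j,k\}$.
\end{lemma}

\begin{proof}
A cycle violating looseness is either a directed cycle, of length $3r$, or a directed path together with an arc from its first vertex to its last, of total length $3r+2$. In both cases $r\ge1$. Every third vertex of a directed path or cycle lies in $S$, so this contradicts thinness and proves (R1). If $K$ were bipartite and met $S$, we could recolor it with $i$ and $j$, contrary to the minimality of $S$. This proves (R2). If two twins of $K$ had colors $a<b$, the second would have a neighbor of color $a$. That neighbor would lie in $K$ and be adjacent to the first, which is impossible. This proves (R3).
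\end{proof}

From now on, a rotor means a component of some $G_{ij}$. Distinct rotors $K$ of the same $G_{ij}$ have disjoint subgraphs $K'$, by Lemmas~\ref{lem:local}(c) and~\ref{lem:rotor}(c).

\begin{lemma}\label{lem:compatible}
Let $i,j,l<k$ be distinct, and let $v\in V_i\cup S$. Let $K$ and $M$ be the rotors of $G_{ij}$ and $G_{il}$, respectively, that contain $v$.
\begin{enumerate}[label=(\alph*)]
\item If $v\in V_i$, then $\phi_K^{ik}(v)=\phi_M^{ik}(v)$ and $\psi_K(k)=\psi_M(k)$.
\item If $v\in S$, then $\phi_K^{jk}(v)=\phi_M^{lk}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient $K$ from $V_i$ to $S$, from $S$ to $V_j$, and from $V_j$ to $V_i$. Let $R_j$ be the set of vertices other than $v$ that can be reached from $v$ by directed paths in $K$. Advance each vertex of $R_j$ once in the cyclic order $i\mapsto k\mapsto j\mapsto i$, treating out-neighbors first. This is a rotation, and we call its final coloring $\gamma_j$. At $\gamma_j$, the vertex $v$ can advance as well. Define $R_l$ and $\gamma_l$ in the same way using $M$.

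We claim that no edge joins a vertex $u\in R_j\cap V_j$ to a vertex $u^*\in R_l\cap V_l$. Otherwise, take directed paths from $v$ to $u$ in $K$ and from $v$ to $u^*$ in $M$. Let $w$ be the last vertex of the first path that lies on the second, so $w\in S\cup V_i$. The two subpaths starting at $w$ form a cycle with the edge $uu^*$. If $w\in S$, they have lengths $3p+1$ and $3q+1$, and every third vertex of the cycle lies in $S$. If $w\in V_i$, they have lengths $3p+2$ and $3q+2$. The cycle then has length $3(p+q+1)+2$, and it contains $p+q+2$ vertices of $S$ spaced three apart. Both cases contradict thinness.

Starting from $\gamma_j$, go through $R_l$, treating out-neighbors in $M$ first, and give each vertex its color in $\gamma_l$ if it does not already have it. Each step is proper:
\begin{itemize}
\item A vertex of $V_i$ receives $k$ only after its neighbors in $S$ have received $l$.
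\item A vertex of $S$ receives $l$ only after its neighbors in $V_l$ have received $i$.
\item A vertex of $V_l$ receives $i$ only after its neighbors in $V_i$ have received $k$. By the claim, it has no neighbor in $V_j$ colored $i$.
\end{itemize}
Call the result $\gamma_{jl}$, and define $\gamma_{lj}$ symmetrically. These two colorings differ only on the independent set $S\cap R_j\cap R_l$, where they have colors $l$ and $j$, respectively. We can therefore pass between them one vertex at a time. Altogether we obtain a recoloring sequence
\[
\gamma_j,\ \dots,\ \gamma_{jl},\ \dots,\ \gamma_{lj},\ \dots,\ \gamma_l.
\]
By acyclicity, it recolors neither $v$ nor any in-neighbor of $v$ in $K$ or $M$.

If $v\in V_i$, its neighbors in $S$ have colors in $\{j,l\}$ throughout the sequence, and its other neighbors are never recolored. So $k$ stays free at $v$, and (a) follows from Lemmas~\ref{lem:local}(b) and~\ref{lem:rotor}(a).

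If $v\in S$, then $j$ stays free at $v$ from $\gamma_j$ to $\gamma_{lj}$, and $l$ stays free from $\gamma_{lj}$ to $\gamma_l$. At $\gamma_{lj}$, the moves giving $v$ the colors $j$ and $l$ recolor the same vertex, and hence so do their images. Now (b) follows from the same two lemmas.
\end{proof}

We can now define a single map $\phi\colon V(G)\to V(G')$.
\begin{itemize}
\item For $v\in V_i$ with $i<k$, put $\phi(v)=\phi_K^{ik}(v)$, where $K$ is the rotor containing $v$ in any $G_{ij}$.
\item For $v\in S$, put $\phi(v)=\phi_K^{jk}(v)$, where $K$ is the rotor containing $v$ in any $G_{1j}$.
\end{itemize}
By Lemma~\ref{lem:compatible}, the choice of $j$ does not matter. By Lemma~\ref{lem:rotor}(b), the map $\phi$ is an isomorphism $K\to K'$ on each rotor of $G_{1j}$. On every other rotor $K$, it agrees outside $S$ with such an isomorphism. Any two vertices outside $S$ lie in a common $G_{ij}$, and any other two vertices lie in a common $G_{1j}$. It follows that $\phi$ is an injective homomorphism.

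\subsection{Each component has a single palette}

\begin{lemma}\label{lem:palette}
For each component $H$ of $G$, there is an injection $\psi\colon[k]\to[k']$ that extends $\psi_K$ for every rotor $K\subseteq H$.
\end{lemma}

\begin{proof}
We first show that $\psi_K(k)$ is the same for all rotors $K\subseteq H$. Every rotor has a vertex outside $S$. By Lemma~\ref{lem:compatible}(a), all rotors through a given vertex outside $S$ have the same value of $\psi_K(k)$. Two vertices outside $S$ lie in a common rotor if they are adjacent or have a common neighbor in $S$. Since $H$ is connected and $S$ is independent, the assertion follows.

Next, fix distinct $i,j<k$, and let $\rho$ be one of the two $3$-cycles on $\{i,j,k\}$. The map $\widetilde F(\beta)=F(\rho\circ\beta)$ is another isomorphism $\C_k(G)\to\C_{k'}(G')$. The coloring $\rho\circ\alpha$ is reached from $\alpha$ by rotating each rotor of $G_{ij}$ in turn. By Lemma~\ref{lem:local}(c), rotating the other rotors does not affect the shadows of moves in a given rotor $K$ of $G_{ij}$. So Lemma~\ref{lem:rotor}(a) shows that the color map of $K$ with respect to $\widetilde F$ is $\psi_K\circ\rho$. Applying the first paragraph to $\widetilde F$, we find that $\psi_K(\rho(k))$ is the same for all rotors of $G_{ij}$ in $H$. Using both choices of $\rho$, we see that these rotors all have the same color map.

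It remains to compare the images of a color $i<k$ for different values of $j$. If some $v\in V(H)$ has color $i$, then all these images equal $\alpha'(\phi(v))$ by Lemma~\ref{lem:rotor}(b). Otherwise, $H$ is disjoint from $S$, the color $i$ is free at every vertex of $H$, and the rotors in question are single vertices. For $K=\{v\}$, the value $\psi_K(i)$ is the new color in the shadow of the move at $\alpha$ giving $v$ the color $i$. These moves conflict for adjacent vertices, so this value is constant on $H$.

The maps $\psi_K$ therefore have a common extension $\psi$. It is defined on all of $[k]$ because the color $1$ occurs on $H$. Any two colors lie in the domain of a single $\psi_K$, unless both are smaller than $k$ and absent from $H$. In that case they give distinct moves at the same vertex, whose shadows have different new colors. Hence $\psi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
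By Lemma~\ref{lem:count}, it suffices to show that each component $H$ of $G$ is anchored. Take $\psi$ from Lemma~\ref{lem:palette} and put $P=\psi([k])$. Every vertex lies in a rotor of some $G_{1j}$, so $\alpha'\circ\phi=\psi\circ\alpha$ on $H$ by Lemma~\ref{lem:rotor}(b).

Let $K\subseteq H$ be any rotor, with color set $Q$. Its image $\phi(K)$ is a connected subgraph of $G'_{\psi(Q)}$ that meets the component $K'$, so it lies in $K'$. Since $\phi$ is an injective homomorphism and $K\cong K'$, the map $\phi$ restricts to an isomorphism $K\to K'$.

Now let $v\in V(H)$ and $c\in[k]$. Choose a set $Q$ of three colors containing $\alpha(v)$, $c$, and $k$, and let $K$ be the corresponding rotor through $v$. Every neighbor of $\phi(v)$ with color $\psi(c)$ in $\alpha'$ lies in $K'$, and so equals $\phi(u)$ for a neighbor $u$ of $v$. As $v$ and $c$ were arbitrary, $\phi$ maps $H$ isomorphically onto a component $H'$ of $G'_P$. Moreover, by Lemma~\ref{lem:rotor}(a) and (c), some rotation of $K$ has an image that acts in $K'\subseteq H'$ and gives $\phi(v)$ the color $\psi(c)$. Hence $H$ is anchored.
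\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (a), the set $\{z\}$ is thin. In (b), let $S$ be the preimage of the vertex $z$ of $M(K_{k-1})$, so that $\chi(G-S)<k$. Both $S$ and its neighborhood are independent. Hence no triangle meets $S$, and no path of length three joins two vertices of $S$. As $G$ has no $5$-cycle, $S$ is thin. For (c), Dvo\v r\'ak and Postle \cite{DP} proved that every planar graph of girth at least $10$ has a homomorphism to $C_5=M(K_2)$. Since $M(K_2)\subseteq M(K_{k-1})$, part (b) applies.
\end{proof}

\end{document}
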